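\documentclass[12pt]{article}

\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{All anisotropic elastic solids whose Green's tensor has a closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all three-dimensional linearly elastic solids whose static Green's tensor can be expressed by radicals or, more generally, by quadratures. They form four explicit families, of dimensions $17$, $15$, $14$ and $13$, in the $21$-dimensional space of elasticity tensors. For every other solid, no nonzero component of Green's tensor has such an expression. For the tetragonal and cubic classes we write the criterion in terms of the usual elastic constants.
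\end{abstract}

\tableofcontents

\section{Introduction}

The displacement caused by a point force in an infinite elastic solid is the basic building block of micromechanics. The fields of point defects, dislocation loops, cracks and inclusions are superpositions of it, and it is the kernel of the boundary element method. It is described by Green's tensor $G$, the decaying solution of
\[
-C_{ijkl}\,\partial_j\partial_lG_{km}(x)=\delta_{im}\,\delta(x),\qquad x\in\R^3.
\]
Kelvin \cite{Kelvin} found $G$ for isotropic solids in 1848. Most real materials are anisotropic: single crystals, rolled metals, wood, layered rocks and fibre composites. For them Fredholm \cite{Fredholm} reduced the calculation in 1900 to an algebraic equation of degree six. Since then, closed forms have been found only for special materials, one family at a time.

This leaves two questions:
\begin{itemize}
\item For which solids is a closed form impossible?
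\item Which solids with a closed form have been overlooked?
\end{itemize}

In this paper we answer both questions for every positive definite elasticity tensor, with no assumption of material symmetry. The solids with a closed form make up four families. The largest has $17$ parameters, whereas the families that we know from the literature have at most $12$. At the other extreme, an anisotropic cubic crystal has a closed form only when $C_{12}+C_{44}=0$.

\section{The formulation of the problem}\label{sec:problem}

An \emph{elasticity tensor} $\sC$ has real components $C_{ijkl}=C_{jikl}=C_{klij}$. We always assume that the quadratic form
\[
W(\eps)=C_{ijkl}\eps_{ij}\eps_{kl}
\]
is positive definite on real symmetric $3\times3$ matrices. The \emph{acoustic tensor} and its determinant are
\[
K_{ik}(\xi)=C_{ijkl}\xi_j\xi_l,\qquad P(\xi)=\det K(\xi).
\]
The matrix $K(\xi)$ is positive definite for real $\xi\ne0$, so $P$ is a positive form of degree six. Green's tensor is given by the classical integral \cite{Fredholm,Synge}
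\[
G(x)=\frac{1}{8\pi^2|x|}\oint_{|\xi|=1,\ \xi\cdot x=0}K(\xi)^{-1}\,\mathrm{d}s.
\]
In particular, $G(x)$ is positive definite and real analytic for $x\neq0$. If $m$ and $n$ are real vectors with $m\times n=x$, the substitution $\xi\parallel m+tn$ gives
\begin{equation}\label{eq:res}
G(x)=\frac{1}{4\pi^2}\int_{-\infty}^{\infty}K(m+tn)^{-1}\,\mathrm{d}t
=\frac{\mathrm{i}}{2\pi}\sum_{\operatorname{Im}t_j>0}\ \Res_{t=t_j}\frac{\adj K(m+tn)}{P(m+tn)}.
\end{equation}
Here $\adj$ is the adjugate matrix, and the $t_j$ are the roots of the \emph{sextic equation} $P(m+tn)=0$.

Thus $G$ is always an algebraic function, and we must say what a closed form is. We follow Liouville. Consider towers
\begin{equation}\label{eq:tower}
\C(x_1,x_2,x_3)=\mathcal{K}_0\subset\mathcal{K}_1\subset\dots\subset\mathcal{K}_r,\qquad\mathcal{K}_{i+1}=\mathcal{K}_i(y_i),
\end{equation}
of fields of meromorphic functions on a connected neighbourhood in $\C^3$ of a real point $x\ne0$. A function is \emph{expressible by radicals} if it lies in a tower in which a positive power of each $y_i$ belongs to $\mathcal{K}_i$. It is \emph{expressible by quadratures} if it lies in a tower in which, for each $i$, all first partial derivatives of $y_i$, or all those of $\log y_i$, belong to $\mathcal{K}_i$. The second class contains the first. It also allows exponentials, logarithms, trigonometric functions and their inverses, and indefinite integrals.

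Call $\sC$ \emph{solvable} if all components of $G$ are expressible by radicals. The problem is to \textbf{list all solvable elasticity tensors, and to decide whether quadratures give any more}.

The following results are known. Lifshitz and Rozentsveig \cite{LR} and Kr\"oner \cite{Kroner} obtained $G$ for transversely isotropic solids. Lodge \cite{Lodge} used linear changes of coordinates to reduce certain anisotropic problems to isotropic ones. Pouya and Zaoui \cite{PZ} developed this transformation. Pouya obtained closed forms for the linear images of transversely isotropic solids \cite{Pouya1} and for a $12$-parameter class of ``ellipsoidal'' solids \cite{Pouya2}. Special relations such as $C_{12}+C_{44}=0$ in a cubic crystal decouple the equations; see, for example, \cite{YHW}.

For a general solid, Ting and Lee \cite{TL} expressed $G$ through the roots of the sextic equation. Head \cite{Head} proved that this equation is in general not solvable by radicals. His theorem does not identify the exceptional solids. It also concerns the roots, whereas $G$ is a symmetric function of three of them.

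\section{A general result}

In this section we turn the problem into a question about the polynomial $P$. The method is the classical Galois obstruction to solvability by quadratures, see \cite{Khovanskii}. We use the following theorem \cite[Chapter~III, \S1]{ACGH}: for an irreducible, possibly singular, plane curve of degree $d\geq2$, the monodromy group of its intersection with a general line is the full symmetric group $S_d$.

\begin{theorem}\label{th:general}
The following statements are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The tensor $\sC$ is solvable.
\item[\textup{(b)}] Some constant linear combination of the components of $G$ is not identically zero and is expressible by quadratures.
\item[\textup{(c)}] The polynomial $P$ is reducible over $\C$.
\item[\textup{(d)}] The polynomial $P$ is divisible by a real positive definite quadratic form.
\end{enumerate}
\end{theorem}

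\begin{proof}
In \eqref{eq:res} take $m=(0,-x_3,x_2)$ and $n=(1,-x_1/x_2,0)$. These vectors are rational in $x$. Clearly (a) implies (b).

\emph{(b) implies (c).} Suppose that $P$ is irreducible and that the combination $g$ lies in a tower \eqref{eq:tower} of quadratures. Move the base point slightly and shrink the neighbourhood, so that $x_2\ne0$ and the six roots $t_j$ are distinct holomorphic functions. The points $m+tn$ fill the line $\xi\cdot x=0$. By the theorem just quoted, the Galois group of the sextic equation over $\mathcal{K}_0$ is $S_6$.

Every step of the tower is purely transcendental or cyclic. Indeed, each $\mathcal{K}_i$ is closed under differentiation. Let $y=y_i$ be algebraic over $\mathcal{K}_i$, with minimal equation $y^d+c_{d-1}y^{d-1}+\dots+c_0=0$, and differentiate this equation.
\begin{itemize}
\item If the derivatives of $y$ lie in $\mathcal{K}_i$, minimality shows that $y+c_{d-1}/d$ is constant. Then $y\in\mathcal{K}_i$.
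\item If the derivatives of $\log y$ lie in $\mathcal{K}_i$, minimality shows that $y^d/c_0$ is constant. Then the extension is cyclic.
\end{itemize}
So each step replaces the Galois group of the sextic by a normal subgroup with cyclic quotient. The alternating group $A_6$ is perfect. Hence the Galois group over $\mathcal{K}_r$ still contains $A_6$.

By \eqref{eq:res}, $g=R(t_1)+R(t_2)+R(t_3)$, where $R$ is a rational function over $\mathcal{K}_0$. The integrand in \eqref{eq:res} is $O(t^{-2})$, so the sum of all six $R(t_j)$ is zero. Some element of $A_6$ maps $\{1,2,3\}$ to $\{4,5,6\}$. It fixes $g\in\mathcal{K}_r$ and also sends $g$ to $-g$. Thus $g=0$, a contradiction.

\emph{(c) implies (d).} A complex form of odd degree defines an odd map from the real sphere to $\C$. By the Borsuk--Ulam theorem it has a real zero. Since $P$ has none, the irreducible factors of $P$ have degrees $2,4$ or $2,2,2$. The number of quadratic factors, counted with multiplicity, is odd. So complex conjugation fixes one of them up to a scalar. This factor can be taken real, and it is definite because it has no real zero.

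\emph{(d) implies (a).} The roots $t_j$ satisfy equations of degree at most four over $\mathcal{K}_0$, so they are expressible by radicals. Outside a proper algebraic set their multiplicities are constant, and each residue in \eqref{eq:res} is a rational function of $x$ and $t_j$.
\end{proof}

It remains to find all tensors with property (d). For a fixed quadratic form this is a system of $13$ cubic equations in the elastic constants. The rest of the paper solves it.

\section{Preliminary calculations}

\subsection{The biquadratic form}

The dot denotes the bilinear scalar product, also for complex vectors. Put $q(\xi)=\xi\cdot\xi$ and
\[
f(\xi,\eta)=\eta\cdot K(\xi)\eta=W\bigl(\tfrac12(\xi\otimes\eta+\eta\otimes\xi)\bigr).
\]
The form $f$ determines $W$. Indeed, the matrices $\xi\otimes\eta+\eta\otimes\xi$ fill the irreducible cubic hypersurface $\det\eps=0$, on which no nonzero quadratic form vanishes. We shall use two properties of $f$:
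\begin{equation}\label{eq:two}
f(\xi,\eta)=f(\eta,\xi),\qquad f(\xi,\overline{\xi})>0\quad\text{for all }\xi\in\C^3\setminus\{0\}.
\end{equation}
The second holds because $\xi\otimes\overline\xi+\overline\xi\otimes\xi$ is real and nonzero. We also need the following correspondences, in which $A$ is a symmetric matrix:
\begin{equation}\label{eq:dictionary}
\begin{array}{c|c}
W(\eps)&f(\xi,\eta)\\\hline
W_0(\eps):=2\tr(\eps^2)-(\tr\eps)^2&q(\xi)q(\eta)\\
(\tr A\eps)^2&(\xi\cdot A\eta)^2\\
4(\eps_{12}^2-\eps_{11}\eps_{22})&(\xi_1\eta_2-\xi_2\eta_1)^2
\end{array}
\end{equation}

For $T\in\mathrm{GL}(3,\R)$ define $\sC^T$ by $W^T(\eps)=W(T\eps T^{\top})$, as in \cite{Lodge,PZ}. Then $f^T(\xi,\eta)=f(T\xi,T\eta)$ and $P^T(\xi)=(\det T)^2P(T\xi)$. By Theorem~\ref{th:general}, $\sC$ is solvable if and only if $q$ divides $P^T$ for some $T$. A scalar matrix $T$ multiplies $f$ by an arbitrary positive constant.

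\subsection{The null conic}

Let $Q$ be the conic $q=0$ in the complex projective plane. Restriction to $Q$ is the classical way to pass from tensors to binary forms; for elasticity see \cite{Backus}. For $s=(s_0,s_1)\in\C^2$ put
\[
\xi(s)=\bigl(s_0^2-s_1^2,\ \mathrm{i}(s_0^2+s_1^2),\ 2s_0s_1\bigr),\qquad s^*=(-\overline{s_1},\overline{s_0}).
\]
The first map identifies $\PP^1$ with $Q$. It identifies forms of degree $d$ in $\xi$, modulo $q$, with binary forms of degree $2d$. In particular, bilinear forms on $\C^3$ are the same as forms of bidegree $(2,2)$ in $(s,t)$. We have $\xi(s^*)=-\overline{\xi(s)}$ and $s^{**}=-s$. So complex conjugation acts on the sphere $Q$ as the antipodal map.

Define
\[
M(s)=K(\xi(s)),\qquad h(s,\eta)=f(\xi(s),\eta),\qquad F(s,t)=f(\xi(s),\xi(t)).
\]
The form $F$ is symmetric and has bidegree $(4,4)$. Write $\varphi^{\top}(s,t)=\varphi(t,s)$ and $\delta(s,t)=s_0t_1-s_1t_0$.

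\begin{lemma}\label{lem:factors}
Every factor of $F$ has equal degrees in $s$ and $t$. The form $F$ has no symmetric factor of bidegree $(1,1)$ and no skew-symmetric factor of bidegree $(2,2)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a factor of bidegree $(a,b)$. By \eqref{eq:two}, the function $\psi(s)=\varphi(s,s^*)$ has no zero on the unit sphere $S^3\subset\C^2$. It satisfies $\psi(\mathrm{e}^{\mathrm{i}\theta}s)=\mathrm{e}^{\mathrm{i}(a-b)\theta}\psi(s)$. Since $S^3$ is simply connected, $a=b$. Thus $\psi$ descends to the sphere $Q$.

If $\varphi$ is symmetric of bidegree $(1,1)$, then $\psi(s^*)=\varphi(s^*,-s)=-\psi(s)$. This contradicts the Borsuk--Ulam theorem. Finally, a skew-symmetric form of bidegree $(2,2)$ is $\delta$ times a symmetric form of bidegree $(1,1)$.
\end{proof}

In particular, if a factor $\varphi$ of bidegree $(1,1)$ is proportional to $\varphi^{\top}$, then it is proportional to $\delta$. Also, $h$ has no nonconstant factor depending on $s$ alone.

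\subsection{The kernel of the acoustic tensor}

\begin{lemma}\label{lem:kernel}
Let $q$ divide $P$, and let $h$ be an irreducible polynomial. Then
\[
\adj M(s)=\rho(s)\,v(s)\otimes v(s),\qquad M(s)v(s)=0,
\]
where $v(s)\ne0$ for $s\neq0$ and the binary form $\rho$ is not a square. Moreover, one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] The vector $v$ is real and constant.
\item[\textup{(ii)}] We have $v(s)=N\xi(s)$ and $\rho(s)=p(\xi(s))$, where $N$ is a real matrix of rank at least two and $p$ is a real traceless quadratic form. The form $\rho$ has four distinct zeros on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Gauss's lemma, $h$ is irreducible as a quadratic form in $\eta$ over the field $\C(s_0,s_1)$. Since $\det M=0$, its rank is two. Its kernel is spanned by a vector $v$ of binary forms of some degree $d$ without a common zero. This vector is unique up to a constant.

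The matrix $\adj M$ is symmetric and its columns lie in the kernel. Hence $\adj M=\rho\,v\otimes v$ with a binary form $\rho$ of degree $8-2d$. If $v_3\not\equiv0$, say, the restriction of $h$ to the plane $\eta_3=0$ has determinant $\rho v_3^2$. So $h$ would factor if $\rho$ were a square. In particular, $d\ne4$.

Put $(Jv)(s)=\overline{v(s^*)}$. The map $J$ is antilinear, and $J^2=(-1)^d$. Since $M(s^*)=\overline{M(s)}$, we have $Jv=cv$ for a constant $c$. Then $|c|^2=(-1)^d$, so $d=0$ or $d=2$. After multiplying $v$ by a constant, we get (i) if $d=0$, and $v=N\xi(s)$ with a real $N$ if $d=2$.

Let $d=2$. The rank of $N$ is at least two, since $v$ has no zeros. The quartic $\rho$ equals $p(\xi(s))$ for a unique traceless $p$, and $p$ is real because $K$ and $N$ are. The zeros of $\rho$ therefore form two antipodal pairs. These pairs are different, because $\rho$ is not a square.
\end{proof}

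\section{The results}

\subsection{Arbitrary anisotropy}

A tensor that is orthotropic in the coordinate axes has
\begin{equation}\label{eq:ortho}
W(\eps)=\sum_{i,j=1}^3C_{ij}\eps_{ii}\eps_{jj}+4\sum_{i<j}\mu_{ij}\eps_{ij}^2,
\end{equation}
where $\mu_{23}=C_{44}$, $\mu_{13}=C_{55}$, $\mu_{12}=C_{66}$ in Voigt's notation, and $\mu_{ji}=\mu_{ij}$. From now on there is no summation over repeated indices. Recall that $W_0(\eps)=2\tr(\eps^2)-(\tr\eps)^2$.

\begin{theorem}[All solvable solids]\label{th:main}
An elasticity tensor $\sC$ is solvable if and only if, for some $T\in\mathrm{GL}(3,\R)$, the tensor $\sC^T$ has one of the following forms.
\begin{enumerate}
\item[\textup{I.}] $W=W_0+(\tr A\eps)^2\pm(\tr B\eps)^2$, where $A$ and $B$ are real symmetric matrices.
\item[\textup{II.}] $W=W_0+(\tr A\eps)^2+\beta(\eps_{12}^2-\eps_{11}\eps_{22})$, where $A$ is a real symmetric matrix and $\beta\in\R$.
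\item[\textup{III.}] $W=W_0+W_1(\eps_{11},\eps_{22},\eps_{12})$, where $W_1$ is a real quadratic form.
\item[\textup{IV.}] $W$ has the form \eqref{eq:ortho}, and there is a nonzero $b\in\R^3$ such that
\begin{equation}\label{eq:IV}
b_i(C_{ii}-\mu_{ij})=b_j(C_{ij}+\mu_{ij})\qquad\text{for all }i\ne j.
\end{equation}
\end{enumerate}
For every other elasticity tensor, no nonzero component of $G$ is expressible by quadratures.
\end{theorem}

We call the corresponding sets of tensors $\sC$ the families I--IV.

\begin{theorem}[The number of parameters]\label{th:dim}
The families \textup{I}, \textup{II}, \textup{III} and \textup{IV} are semialgebraic sets of dimensions $17$, $15$, $14$ and $13$.
\end{theorem}

Tensors with a plane of symmetry form a set of dimension $15$. So a general member of family~I is triclinic.

\begin{remark}
For the normal forms I and II the closed form is short. By \eqref{eq:dictionary},
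\[
K=qI+S,\qquad S=A\xi\otimes A\xi\pm B\xi\otimes B\xi,
\]
where $B$ is symmetric in case I and skew-symmetric in case II. Put $c(\xi)=A\xi\times B\xi$. Then
\[
P=qr,\qquad r=q^2+q\tr S\pm c\cdot c,\qquad\adj K=q(q+\tr S)I-qS\pm c\otimes c.
\]
Let $m,n$ be an orthonormal basis of the plane orthogonal to $x$. Put $c_0=c(m+\mathrm{i}n)$, and let $t_1,t_2$ be the roots of the quartic $r(m+tn)$ in the upper half-plane. When the sextic has simple roots, \eqref{eq:res} becomes
\[
G(x)=\frac{1}{4\pi|x|}\left[\frac{c_0\otimes c_0}{c_0\cdot c_0}
+2\mathrm{i}\sum_{j=1}^{2}\frac{\adj K(m+t_jn)}{(1+t_j^2)\;n\cdot\nabla r(m+t_jn)}\right].
\]
\end{remark}

\begin{remark}
The earlier solutions fit into the list as follows. A transversely isotropic tensor can be brought to $C_{44}=C_{66}=1$ by a diagonal $T$. Then $W-W_0$ is a quadratic form in $\eps_{11}+\eps_{22}$ and $\eps_{33}$. So all isotropic and transversely isotropic solids, and their linear images, belong to family~I. The ellipsoidal solids are those for which $f(\xi,\xi)$ is the square of a quadratic form. They are the case $b=(1,1,1)$ of family~IV.
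\end{remark}

\subsection{The tetragonal class}

We use the standard axes, in which the independent constants are $C_{11}$, $C_{12}$, $C_{13}$, $C_{33}$, $C_{44}$ and $C_{66}$.

\begin{theorem}[Solvable tetragonal solids]\label{th:tetra}
A tetragonal tensor that is not transversely isotropic about its fourfold axis is solvable if and only if $C_{13}+C_{44}=0$ or
\begin{equation}\label{eq:tetra}
(C_{11}+C_{12})\Bigl(C_{33}-\frac{C_{44}^2}{\mu}\Bigr)-2(C_{13}+C_{44})^2=0
\end{equation}
for $\mu=C_{66}$ or for $\mu=\frac12(C_{11}-C_{12})$.
\end{theorem}

\subsection{The cubic class}

\begin{theorem}[Solvable cubic crystals]\label{th:cubic}
A cubic tensor that is not isotropic is solvable if and only if $C_{12}+C_{44}=0$.
\end{theorem}

\section{Proofs of Theorems~\ref{th:main}--\ref{th:cubic}}

\subsection{The four families are solvable}

By Theorem~\ref{th:general}, it is enough to check that $K(\xi)$ is singular on $Q$. In cases I and II it is there a sum of two matrices of rank at most one. In case III we have $K(\xi)e_3=q(\xi)e_3$. For the tensor \eqref{eq:ortho},
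\begin{equation}\label{eq:Kortho}
K_{ii}=C_{ii}\xi_i^2+\sum_{j\ne i}\mu_{ij}\xi_j^2,\qquad K_{ij}=\lambda_{ij}\xi_i\xi_j,\qquad\lambda_{ij}=C_{ij}+\mu_{ij}\quad(i\neq j).
\end{equation}
The $i$th component of $K(\xi)\diag(b)\xi$ is
\[
\xi_i\Bigl(b_iC_{ii}\xi_i^2+\sum_{j\ne i}(b_i\mu_{ij}+b_j\lambda_{ij})\xi_j^2\Bigr).
\]
Hence \eqref{eq:IV} is equivalent to the identity $K(\xi)\diag(b)\xi=0$ on $Q$. This settles case IV.

For the converse we may assume that $q$ divides $P$. Either $h$ is reducible, or one of the two cases of Lemma~\ref{lem:kernel} holds. We treat these three possibilities in turn. The last assertion of Theorem~\ref{th:main} then follows from Theorem~\ref{th:general}.

\subsection{A reducible form: families I and II}\label{sec:split}

Let $h$ be reducible. It has no nonconstant factor depending on $s$ alone, so it is a product of two irreducible factors, each linear in $\eta$. By Lemma~\ref{lem:factors}, each has degree two in $s$. Thus
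\[
h(s,\eta)=U(\xi(s),\eta)\,V(\xi(s),\eta)
\]
with complex bilinear forms $U$ and $V$, and $F=UV$.

We claim that transposition maps the pair $\{U,V\}$ to itself, up to scalars. Regard $U$ and $V$ as forms of bidegree $(2,2)$, so that $U^{\top}V^{\top}=UV$. If one of them is irreducible, the claim follows from unique factorisation. Otherwise, by Lemma~\ref{lem:factors}, $F$ has four irreducible factors of bidegree $(1,1)$. Those not proportional to $\delta$ are exchanged in pairs by transposition. So the number of factors $\delta$ is even, and up to scalars the four factors are $\varphi,\varphi^{\top},\psi,\psi^{\top}$. Each of the three ways of dividing them into two pairs is preserved by transposition. This proves the claim.

Since $f$ is real, unique factorisation of $h$ shows that complex conjugation also preserves $\{U,V\}$ up to scalars. Now regard $U$ and $V$ as linear functions of a $3\times3$ matrix, evaluated at $\xi\otimes\eta$. Their product $\Theta$ is a quadratic form of rank at most two on matrices. Transposition and conjugation multiply $\Theta$ by constants. Both constants equal $1$, as we see by restriction to $Q\times Q$. So $\Theta$ is real, and it is the sum of a form on symmetric matrices and a form on skew-symmetric matrices. Diagonalising these, we write $\Theta$ as a sum of at most two terms $\pm(\xi\cdot A\eta)^2$, with each $A$ real and either symmetric or skew-symmetric.

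The difference $f-\Theta$ is symmetric in $\xi,\eta$ and divisible by $q(\xi)$. Hence
\begin{equation}\label{eq:split}
f(\xi,\eta)=\kappa\,q(\xi)q(\eta)+\Theta(\xi\otimes\eta).
\end{equation}
Given a real $\xi\ne0$, choose a real $\eta\ne0$ at which all terms of $\Theta$ vanish. This shows that $\kappa>0$, and we rescale to $\kappa=1$.

The terms of $\Theta$ cannot all be skew-symmetric, since then $U$ would be a skew-symmetric factor of $F$. If they are all symmetric, one of them has a plus sign, because $W_0$ vanishes at $\eps=\diag(1,1,0)$. This is form~I.

If one term is skew-symmetric, a rotation makes it a multiple of $(\xi_1\eta_2-\xi_2\eta_1)^2$. At $\eps=\diag(1,0,1)$ both its contribution and $W_0$ vanish. So the symmetric term has a plus sign. This is form~II.

\subsection{A constant kernel: family III}

In case (i) of Lemma~\ref{lem:kernel}, rotate so that $v$ is parallel to $e_3$. Then $K(\xi)e_3=q(\xi)w$ with a constant vector $w$. Put $\kappa=w_3>0$. We have $f(\xi,e_3)=\kappa q(\xi)$, so by symmetry $K(e_3)=\kappa I$. Hence $w=K(e_3)e_3=\kappa e_3$.

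It follows that $f-\kappa q(\xi)q(\eta)$ does not depend on $\eta_3$. By symmetry it does not depend on $\xi_3$. After rescaling to $\kappa=1$, this is form~III.

\subsection{A moving kernel: family IV}

Assume case (ii) of Lemma~\ref{lem:kernel}. The main step is to show that the solid has a hidden orthotropic symmetry.

For $s\in Q$ let $\Sigma_s$ be the conic $h(s,\cdot)=0$. It consists of two lines through the point $v(s)$, which coincide exactly at the four zeros of $\rho$. Let $\pi\colon Y\to Q$ be the double cover branched at these zeros. Then $Y$ is a smooth curve of genus one, and $h$ factors over its function field. We obtain a holomorphic family of lines $\ell(y)$, $y\in Y$, such that $\Sigma_s$ consists of the lines $\ell(y)$ with $\pi(y)=s$.

The curve $Y$ is the normalisation of the curve of pairs $(s,\ell)$ with $\ell\subset\Sigma_s$. So complex conjugation of such pairs defines an antiholomorphic involution $\sigma$ of $Y$. It covers the antipodal map, and therefore has no fixed points.

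Let $D_2$ be the group of the four diagonal rotations. It acts on the projective plane and preserves $Q$.

\begin{lemma}\label{lem:symmetry}
After a rotation of the axes, $g\Sigma_s=\Sigma_{gs}$ for all $g\in D_2$ and $s\in Q$.
\end{lemma}

\begin{proof}
\emph{Case 1: $v(s)\in Q$ for all $s$.} The map $v$ is given by quadratic forms without a common zero. So it is an automorphism $\gamma$ of $Q$. Let $\varphi=0$ be the equation of its graph. Both lines of $\Sigma_s$ pass through $\gamma s$, so $\varphi^2$ divides $F$.

If $\gamma$ is not the identity, then $\varphi$ and $\varphi^{\top}$ are not proportional, by Lemma~\ref{lem:factors}. Hence $F$ is a multiple of $\varphi^2(\varphi^{\top})^2$. For general $s$, both lines of $\Sigma_s$ then join $\gamma s$ to $\gamma^{-1}s$. This is impossible, since the lines are distinct.

So $\gamma$ is the identity and $F=\delta^2S$, where $S$ is a symmetric bilinear form. The lines of $\Sigma_s$ join $s$ to the two zeros of $S(s,\cdot)$. Since $f$ is real, $S$ is a multiple of a real form. Diagonalise it by a rotation. Then $D_2$ preserves $S$, and the assertion follows.

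\emph{Case 2: $\ell(y)$ is tangent to $Q$ for all $y$.} Then $F=S^2$, and the lines of $\Sigma_s$ are the tangents at the two zeros of $S(s,\cdot)$. We have $S^{\top}=\pm S$, and Lemma~\ref{lem:factors} excludes the minus sign. We conclude as in Case~1.

\emph{Case 3: neither of these holds.} Then, for all but finitely many $s$, the conic $\Sigma_s$ meets $Q$ in four distinct points. Let $\Gamma\subset Y\times Y$ be the reduced curve formed by the one-dimensional components of the set
\[
\{\,(y,y')\colon\pi(y')\in\ell(y),\ \pi(y)\in\ell(y')\,\}.
\]
By Lemma~\ref{lem:factors}, the curve $F=0$ contains no fibre of either projection of $Q\times Q$. At a general point $(s,t)$ of any of its components, $t$ lies on exactly one line of $\Sigma_s$. By the symmetry of $F$, the point $s$ lies on exactly one line of $\Sigma_t$. So $\Gamma$ maps generically one-to-one onto the curve $F=0$.

Consequently $\Gamma$ contains no fibre. For general $y$, its intersection $\Gamma(y)$ with $\{y\}\times Y$ consists of two points, which $\pi$ maps to $\ell(y)\cap Q$. The curve $\Gamma$ is invariant under $\sigma\times\sigma$ and under the exchange of the factors.

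We use the classical description of correspondences \cite[\S11.5]{BL}. Divisor classes on $Y\times Y$, modulo sums of fibres, correspond bijectively to endomorphisms of the Jacobian of $Y$. The diagonal $\Delta$ corresponds to the identity, and the exchange of factors corresponds to the Rosati involution. In genus one this involution is complex conjugation on $\operatorname{End}(Y)\subset\C$, so its fixed elements are the integers. Since $\Gamma$ is symmetric, we obtain linear equivalences
\begin{equation}\label{eq:class}
\Gamma\sim k\Delta+D\times Y+Y\times D,\qquad\Gamma(y)\sim k\,[y]+D,
\end{equation}
with an integer $k$ and a divisor $D$ of degree $2-k$.

\emph{The number $k$ is even.} From $\sigma\Gamma(y)=\Gamma(\sigma y)$ we get $\sigma D\sim D$. The class of a fibre of $\pi$ has degree two and is also $\sigma$-invariant. If $k$ were odd, there would be a $\sigma$-invariant class of degree one. Such a class contains exactly one point, and $\sigma$ would fix it. This is impossible.

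Take a ramification point of $\pi$ as the zero of the group $Y$, so that $\pi(-y)=\pi(y)$. By \eqref{eq:class}, the intersection numbers of $\Gamma$ with the fibres of the maps $y-y'$ and $y+y'$ are $4-2k$ and $4+2k$. Both are nonnegative, so $k\in\{0,\pm2\}$. If $k=\pm2$, one of them is zero, and therefore
\begin{equation}\label{eq:translates}
\text{every component of $\Gamma$ has the form }y\pm y'=\text{const}.
\end{equation}

\emph{Property \eqref{eq:translates} also holds if $k=0$.} Let $u\colon Y\to\PP^1$ be the map of degree two defined by $D$. By \eqref{eq:class}, $\Gamma$ is given by a bilinear equation in $u(y)$ and $u(y')$. This equation is nondegenerate, since $\Gamma$ contains no fibre. So it reads $u(y')=\gamma u(y)$ with an automorphism $\gamma$ of $\PP^1$. By symmetry, $\gamma^2$ is the identity. If $\gamma$ itself is the identity, then $\Gamma$ consists of the curves $y'=y$ and $y+y'=\text{const}$, as required. We show that nothing else can happen.

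Suppose that $\gamma$ has order two. The image of $Y$ under $(\pi,u)$, counted with multiplicity, has bidegree $(2,2)$. Write its equation as $\Lambda(w)\cdot\xi(s)=0$, where $\Lambda$ is a vector of three binary quadratic forms. The line with coefficients $\Lambda(w)$ cuts $Q$ in $\pi(u^{-1}(w))$. Hence $\ell(y)$ is the line with coefficients $\Lambda(\gamma u(y))$.

The components of $\Lambda$ are linearly independent. Otherwise all lines $\ell(y)$ would have a common point, and $v$ would be constant. So, after lifting $\gamma$ to a $2\times2$ matrix, there is an invertible matrix $R$ with
\[
\Lambda(\gamma w)\cdot R\xi=\Lambda(w)\cdot\xi\qquad\text{for all }w\text{ and }\xi.
\]
The matrix $R^2$ is scalar and $R$ is not. Since $\Lambda(u(y))\cdot\xi(\pi(y))=0$, the point $R\xi(s)$ lies on both lines of $\Sigma_s$. Thus $N$ is proportional to $R$.

Now $N$ is real, and $N^2=cI$ with $c^3=(\det N)^2>0$. A real multiple $N_0$ of $N$ is therefore diagonalisable over $\R$, with eigenvalues $1,1,-1$. Choose a real unit eigenvector $w_-$ for $-1$. In the two-dimensional eigenspace choose a real unit vector $w_+$ orthogonal to $w_-$. Then $\xi=w_++\mathrm{i}w_-$ lies on $Q$, and $N_0\xi=\overline\xi$. So $K(\xi)\overline\xi=0$, which contradicts \eqref{eq:two}. This proves \eqref{eq:translates} in all cases.

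\emph{The symmetry.} Let $\omega\in Y$ have order two. By \eqref{eq:translates}, $\Gamma$ is invariant under $(y,y')\mapsto(y+\omega,y'+\omega)$. Translation by $\omega$ descends to an automorphism $g_\omega$ of $Q$, which extends to the plane. Since $\Gamma(y)$ determines $\ell(y)$, we have $\ell(y+\omega)=g_\omega\ell(y)$. Hence $g_\omega\Sigma_s=\Sigma_{g_\omega s}$. The three maps $g_\omega$ act on the four zeros of $\rho$ as the three double transpositions.

Diagonalise $p$ by a rotation. The four common zeros of $p$ and $q$ then have the form $(\pm a_1:\pm a_2:\pm a_3)$. So the nontrivial elements of $D_2$ also act on them as the three double transpositions. An automorphism of $Q$ is determined by its values at three points. Hence these elements are the maps $g_\omega$.
\end{proof}

Let $g\in D_2$. By Lemma~\ref{lem:symmetry}, $f(g\xi,g\eta)=c\,f(\xi,\eta)$ for $\xi\in Q$ and all $\eta$. Here $c$ is a holomorphic function on $Q$, hence a constant. We have $c^2=1$, and taking $\eta=\overline\xi$ gives $c>0$. So $c=1$.

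The symmetric form $f(g\xi,g\eta)-f(\xi,\eta)$ is thus divisible by $q(\xi)$, and is a multiple of $q(\xi)q(\eta)$. It changes sign under $g$, so it is zero. Therefore $\sC$ is orthotropic in the coordinate axes.

By the uniqueness of $v$, we have $gNg=\pm N$ for each $g\in D_2$. So either $N$ is diagonal, or, after renumbering the axes, $N\xi=(\alpha\xi_2,\beta\xi_1,0)$ with $\alpha\beta\ne0$.

Consider the second possibility. By \eqref{eq:Kortho}, the first two components of $K(\xi)N\xi$ are
\[
\xi_2(\alpha K_{11}+\beta\lambda_{12}\xi_1^2),\qquad\xi_1(\beta K_{22}+\alpha\lambda_{12}\xi_2^2).
\]
Both are divisible by $q$, so $\mu_{12}=\mu_{13}=\mu_{23}$. Then $K_{33}$ is a multiple of $\xi_3^2$ on $Q$. Comparing the $(1,2)$ entries in $\adj M=\rho\,v\otimes v$ gives
\[
\alpha\beta\rho=\lambda_{13}\lambda_{23}\xi_3^2-\lambda_{12}K_{33}\qquad\text{on }Q.
\]
So $\rho$ is a square, contrary to Lemma~\ref{lem:kernel}.

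Hence $N=\diag(b)$. As we saw, the identity $K(\xi)N\xi=0$ on $Q$ is then \eqref{eq:IV}. This completes the proof of Theorem~\ref{th:main}.

\subsection{The dimensions}

The families are semialgebraic by their definition. Positive definite quadratic forms, up to a factor, form a five-dimensional homogeneous space of $\mathrm{GL}(3,\R)$. At most three of them divide a given $P$. The matrices $T$ that preserve $Q$ are the multiples of orthogonal matrices. So the dimension of each family is five plus the dimension of the set of positive multiples of rotated normal forms. We compute the latter.

In cases I and II, the form $f$ determines $\kappa$ and $\Theta$ in \eqref{eq:split}, by unique factorisation of $h$. Quadratic forms of rank two in six variables depend on $11$ parameters, so case I gives $1+11=12$. Case II gives $1+6+3=10$. Positive definiteness is an open condition, and it holds for $A=I$ with $B=0$ or $\beta=0$.

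In case III, the form $W$ is positive definite when $W_1$ is a large multiple of a positive definite form. For general $W_1$ the matrix $M(s)$ has rank two, and its kernel determines the distinguished axis. The axis, $\kappa$ and $W_1$ give $2+1+6=9$.

In case IV, let the $b_i^2$ be distinct. Then \eqref{eq:IV} is equivalent to
\[
\mu_{ij}=\frac{b_i^2C_{ii}-b_j^2C_{jj}}{b_i^2-b_j^2},\qquad
C_{ij}+\mu_{ij}=\frac{b_ib_j(C_{jj}-C_{ii})}{b_i^2-b_j^2}.
\]
The three $C_{ii}$ and the two ratios of the $b_i$ are five parameters, and a general tensor of this kind determines them. The other vectors $b$ give at most five parameters. Indeed, the linear system \eqref{eq:IV} has a five-dimensional solution space if two of the $b_i$ vanish, and a four-dimensional one if all $b_i^2$ are equal. For the remaining one-parameter sets of ratios it has a three-dimensional one.

The five-parameter set contains $W_0+(\tr A\eps)^2$ with $A=\diag(1/b_i)$. This form is positive definite for $b$ near $(1,1,1)$. Its quadratic form $\tr K(\xi)$ has distinct eigenvalues, so the same is true nearby, and the axes are determined. Rotations therefore add three parameters, which gives $8$.

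Adding five to $12$, $10$, $9$ and $8$ proves Theorem~\ref{th:dim}.

\subsection{The tetragonal and cubic classes}

Put $\varrho=\xi_1^2+\xi_2^2$, $z=\xi_3^2$ and $H=C_{11}-C_{12}-2C_{66}$. Transverse isotropy about the fourfold axis means $H=0$. Define
\[
\begin{aligned}
L_1&=C_{66}\varrho+C_{44}z,& L_2&=\tfrac12(C_{11}-C_{12})\varrho+C_{44}z,\\
L_3&=C_{44}\varrho+C_{33}z,& L&=(C_{11}+C_{12})L_3-2(C_{13}+C_{44})^2z.
\end{aligned}
\]
The coefficient of $\varrho$ in $L$ is positive. Expanding the determinant of \eqref{eq:Kortho} gives
\begin{equation}\label{eq:Ptetra}
P=L_1L_2L_3+L\bigl(\tfrac12\varrho L_1+H\xi_1^2\xi_2^2\bigr).
\end{equation}

Let $H\ne0$ and let $P$ be reducible. The eight tetragonal rotations and complex conjugation generate a group of order $16$. This group permutes the quadratic factors of $P$, whose number with multiplicity is odd. So it fixes one of them up to a scalar. That factor is definite, and it must be a multiple of $\varrho+\tau z$ with $\tau>0$.

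On its zero set take $z=1$ and $\varrho=-\tau$. The product $\xi_1^2\xi_2^2$ is not constant there. By \eqref{eq:Ptetra}, both $L$ and $L_1L_2L_3$ vanish at $(\varrho,z)=(-\tau,1)$. Thus $L$ is proportional to one of the $L_i$. Conversely, in that case $L$ divides $P$.

Proportionality to $L_3$ means $C_{13}+C_{44}=0$. Proportionality to $L_1$ or $L_2$ is \eqref{eq:tetra}. Theorem~\ref{th:tetra} now follows from Theorem~\ref{th:general}.

For a cubic tensor, $C_{33}=C_{11}$, $C_{13}=C_{12}$ and $C_{66}=C_{44}$, and $H=0$ means isotropy. For the two values of $\mu$, the left-hand side of \eqref{eq:tetra} equals
\[
H(C_{11}+2C_{12}+C_{44})\qquad\text{and}\qquad H\Bigl(C_{11}+2C_{12}+\frac{2C_{11}C_{44}}{C_{11}-C_{12}}\Bigr).
\]
By positive definiteness, $C_{11}$, $C_{44}$, $C_{11}-C_{12}$ and $C_{11}+2C_{12}$ are positive. So neither expression vanishes when $H\ne0$. This proves Theorem~\ref{th:cubic}.

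\section{Conclusions}

Every linearly elastic solid falls under one of two alternatives. Either its tensor belongs to one of the four families of Theorem~\ref{th:main}, and Green's tensor requires only the solution of a quadratic and a quartic equation. Or the sextic equation has Galois group $S_6$, and no nonzero component of Green's tensor is expressible by quadratures.

Material symmetry does not decide between the alternatives. Almost every cubic crystal has no closed form, while a $17$-parameter set of triclinic solids has one.

The result can be used in two ways:
\begin{itemize}
\item a given material can be tested by factoring the single polynomial $P$;
\item measured constants can be approximated within family I, which gives an explicit kernel for calculations with defects and inclusions, and exact test cases for numerical methods.
\end{itemize}

The classification uses positive definiteness of the energy through the inequality in \eqref{eq:two}. We have not classified the tensors that are only strongly elliptic, nor the coupled systems such as piezoelectricity.

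\end{document}
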